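\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\gldz}{\mathrm{GL}_d(\Z)}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\dt}{dt}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The number of Delone simplices of a lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Delone triangulation of a random lattice in $\R^d$ has
$(2\pi d)^{d/2}e^{o(d)}$ simplices up to translation, and that the minimum
of this number over all generic lattices is $d^{d/2}$ up to an exponential
factor. The minimum was previously known only to lie between roughly $2^d$
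and $c^dd!$. In particular, nearly all Delone simplices of nearly all
lattices have super-exponential relative volume.
\end{abstract}

\maketitle

\section*{Background}

Let $\Lambda\subset\R^d$ be a lattice. A ball is \textit{empty} if its
interior misses $\Lambda$. When the lattice points on the boundary of an
empty ball span $\R^d$ affinely, their convex hull is a \textit{Delone
polytope}. These polytopes tile $\R^d$, and the tiling is dual to the one by
translates of the \textit{Voronoi cell}
\[
\{x\in\R^d:\|x\|\le\|x-v\|\text{ for all }v\in\Lambda\}.
\]
We call $\Lambda$ \textit{generic} if all its Delone polytopes are
simplices. This fails only for a set of lattices of measure zero. One may
equally fix the lattice $\Z^d$ and vary a positive definite form
$Q[x]=x^tQx$. Empty balls then become empty ellipsoids.

For a generic lattice, let $\dt(\Lambda)$ be the number of translational
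orbits of $d$-dimensional Delone simplices. It is the basic measure of
complexity in Voronoi's reduction theory \cite{voronoi}, where a Delone
triangulation is described by listing these orbits. The Voronoi cell of
$\Lambda$ has exactly $(d+1)\dt(\Lambda)$ vertices, and Voronoi showed that
every primitive parallelohedron is an affine image of such a cell.

From now on lattices have determinant one, and sums over Delone simplices
run over one simplex from each orbit. The \textit{relative volume} of a
lattice simplex $L$ is the positive integer $\rv(L)=d!\vol(L)$. Since the
Delone simplices tile,
\begin{equation}\label{eq:tiling}
\sum_L\rv(L)=d!.
\end{equation}
A \textit{random lattice} is one chosen from the invariant probability
measure on $\mathrm{SL}_d(\R)/\mathrm{SL}_d(\Z)$. We write $\kappa_d$ for
the volume of the unit ball, and $d^{O(1)}$ for a factor between $d^{-C}$
and $d^C$. All constants are independent of $d$.

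\section*{Bounds for the number of simplices}

By \eqref{eq:tiling} we have $\dt(\Lambda)\le d!$. Equality holds for the
lattice $A_d^*$, and for every generic lattice when $d\le4$. Santos,
Sch\"urmann and Vallentin \cite{ssv} constructed Delone simplices of
super-exponential relative volume, and raised the problem of finding the
minimum $\dt(d)$ of $\dt(\Lambda)$ over all generic lattices in $\R^d$. They
proved that for some $c<1$ and all $d\ge5$,
\[
2^{-d}\binom{2d}{d}\le\dt(d)\le c^dd!.
\]
The lower bound comes from a volume estimate of Lov\'asz, and the upper bound
from the product construction of Haiman \cite{haiman}. We know of no later
improvement. One large simplex says little about $\dt(\Lambda)$: to get far
below $d!$, essentially all the simplices of one lattice must be large at the
same time. We determine $\dt(d)$ up to an exponential factor.

\begin{theorem}\label{thm:min}
There are constants $c,C>0$ such that for all $d\ge2$,
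\[
(cd)^{d/2}\le\dt(d)\le d^C(2\pi d)^{d/2}.
\]
\end{theorem}

\begin{corollary}
The least number of vertices of a primitive $d$-dimensional parallelohedron
is $d^{d/2}e^{O(d)}$, while the greatest is $(d+1)!$.
\end{corollary}

The upper bound in Theorem~\ref{thm:min} holds for most lattices, and for
these we also find the exponential factor.

\begin{theorem}\label{thm:random}
Put $N_d=(2\pi d)^{d/2}$. There is a constant $C$ such that a random lattice
$\Lambda\subset\R^d$ has the following properties with probability tending
to one as $d\to\infty$.
\begin{enumerate}
\item[(a)] $e^{-C\sqrt d\log d}\,N_d\le\dt(\Lambda)\le d^C N_d$.
\item[(b)] Every Delone simplex has relative volume at most
$e^{C\sqrt d\log d}\,d!/N_d$. All but a fraction $e^{-\sqrt d}$ of the orbits
have relative volume at least $e^{-C\sqrt d\log d}\,d!/N_d$.
\end{enumerate}
\end{theorem}

Thus a typical Delone simplex of a typical lattice has relative volume
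$(d/2\pi e^2)^{d/2}e^{o(d)}$. Up to a polynomial factor, $N_d$ is also the
mean number of vertices of the typical Voronoi cell of a Poisson process (see
\cite[Section 10.2]{sw}). Poisson behavior of random lattices is known for
the lengths of the shortest vectors \cite{sodergren,kim}, and the surface
area of their Voronoi cells is studied in \cite{ns}. The vertices pose a
different difficulty. One needs the probability that a ball is empty given
$d+1$ affinely independent lattice points on its boundary, and these points
already determine the lattice up to finitely many choices. We avoid
computing this probability by means of a mean value inequality.

Let $L$ be a $d$-simplex with circumcenter $z$, circumradius $R=R(L)$ and
vertices $z+Ru_0,\dots,z+Ru_d$. We call the tuple of unit vectors
$(u_0,\dots,u_d)$ the \textit{shape} of $L$, and put
\[
\Delta(L)=\left|\det\begin{pmatrix}1&\cdots&1\\u_0&\cdots&u_d\end{pmatrix}\right|,
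\qquad
g(L)=\det\bigl(\langle u_i,u_j\rangle^2\bigr)_{i,j=0}^d.
\]
Then $\rv(L)=R^d\Delta$. Expansion along the first row gives
$\Delta\le d+1$. The number $g$ is the Gram determinant of the matrices
$u_iu_i^t$ for the inner product $\langle A,B\rangle=\tr(A^tB)$.

\begin{theorem}\label{thm:mean}
For $d\ge2$ and $0<a\le b$, the Delone simplices of a random lattice satisfy
\[
\E\sum_{L:\ a\le R(L)\le b}\frac{R(L)^d\,g(L)}{\Delta(L)}
\ \le\ 8(d+1)^{d+1}\Bigl(1+\log\frac ba\Bigr).
\]
\end{theorem}

Since $\Delta$ is in the denominator, this inequality limits the number of
flat simplices, which \eqref{eq:tiling} cannot do. Its proof regards Delone
simplices as faces of the convex set of empty ellipsoids (cf.\
\cite{erdahl}) and uses the fact that normal cones erected on different
faces do not overlap. This is the principle behind Steiner's formula and
behind Nazarov's bounds for Gaussian surface area \cite{nazarov}. The idea of
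deforming an empty ellipsoid with the help of the rank-one matrices of its
contact points goes back to Voronoi, and is central to Klartag's work on
sphere packings \cite{klartag}.

\section*{Proof of Theorem 1}

For large $d$ the upper bound follows from Theorem~\ref{thm:random}(a), and
small $d$ are covered by increasing $C$.

For the lower bound we use two published results. A lattice is
\textit{stable} if it has determinant one and all its sublattices, of any
rank, have determinant at least one. Regev and Stephens-Davidowitz
\cite[Section 6]{rs} showed that the covering radius of a stable lattice of
rank $n$ is at most a constant times $\sqrt n$ times the largest isotropic
constant of a symmetric convex body of dimension at most $n$. Klartag and
Lehec \cite{kl} proved that isotropic constants are bounded. Hence there is
a constant $\sigma$ such that every stable lattice of rank $n$ has covering
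radius at most $\sigma\sqrt n$.

As in \cite{rs}, we reduce to stable lattices through the canonical
filtration $0=\Lambda_0\subset\dots\subset\Lambda_k=\Lambda$ (see
\cite[Section 2]{rs}). Let $H_i$ be the orthogonal complement of
$\Lambda_{i-1}$ in the span of $\Lambda_i$, and let $d_i=\dim H_i$. The
projection of $\Lambda_i$ to $H_i$ is a stable lattice scaled by a factor
$\alpha_i$, where $\alpha_1<\dots<\alpha_k$ and $\prod\alpha_i^{d_i}=1$.
Rounding successively in $H_j,\dots,H_1$ shows that the squared covering
radius of $\Lambda_j$ is at most $\sigma^2\sum_{i\le j}d_i\alpha_i^2$.

Let $x=x_1+\dots+x_k$, with $x_i\in H_i$, lie in the Voronoi cell of
$\Lambda$. Then $x_1+\dots+x_j$ lies in the Voronoi cell of $\Lambda_j$, so
\[
\sum_{i\le j}\|x_i\|^2\le\sigma^2\sum_{i\le j}d_i\alpha_i^2
\qquad(j=1,\dots,k).
\]
Multiply by $\alpha_j^{-2}-\alpha_{j+1}^{-2}\ge0$, where
$\alpha_{k+1}^{-2}=0$, and sum over $j$. This gives
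$\sum\|x_i\|^2/\alpha_i^2\le\sigma^2d$. So a linear map of determinant one
takes the Voronoi cell into the ball of radius $\sigma\sqrt d$ about the
origin.

If $L$ is a Delone simplex with center $z$, then $z-L$ lies in the Voronoi
cell. The same expansion that gave $\Delta\le d+1$ now gives
$\rv(L)\le(d+1)(\sigma\sqrt d)^d$. By \eqref{eq:tiling},
\begin{equation}\label{eq:lower}
\dt(\Lambda)\ge\frac{d!}{(d+1)(\sigma\sqrt d)^d}
\ge\Bigl(\frac{\sqrt d}{2e\sigma}\Bigr)^d.
\end{equation}

\section*{Proof of Theorem 2}

To apply Theorem~\ref{thm:mean} we need estimates for $R$, $g$ and $\Delta$
that hold for all Delone simplices at once. The first lemma transfers very
unlikely events from random shapes to random lattices. Its proof is the
standard unfolding argument of Siegel \cite{siegel}. A \textit{random shape}
consists of $d+1$ independent uniform unit vectors.

\begin{lemma}\label{lem:transfer}
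Let $V>0$ and let $\mathcal B$ be a set of shapes of probability $p$. The
probability that a random lattice contains the vertices of a $d$-simplex with
shape in $\mathcal B$ and with $\kappa_dR^d\le V$ is at most
$4(d+1)^2d^dV^{d+1}p$.
\end{lemma}

\begin{proof}
Let $A\subset\R^{d\times d}$ be the set of invertible matrices
$(v_1,\dots,v_d)$ for which $\conv\{0,v_1,\dots,v_d\}$ has these two
properties. By the spherical Blaschke--Petkantschin formula
\cite[Theorem 7.3.1]{sw}, the substitution $v_i=R(u_i-u_0)$ turns Lebesgue
measure into $R^{d^2-1}\Delta\,dR\,du_0\cdots du_d$, where $du_i$ is surface
measure on the unit sphere. Therefore
\[
\vol(A)\le\frac{(V/\kappa_d)^d}{d^2}\,(d\kappa_d)^{d+1}(d+1)\,p
=(d+1)d^{d-1}\kappa_dV^dp.
\]

Let $\mathcal F$ be a fundamental domain for the right action of $\gldz$ on
the matrices $B$ with $\frac12\le|\det B|\le1$. By the Minkowski--Siegel
volume formula \cite{siegel},
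\[
\vol(\mathcal F)=(1-2^{-d})\,\frac{\zeta(2)\cdots\zeta(d)}d\ge\frac1{2d}.
\]
If $B$ is uniform in $\mathcal F$, then $|\det B|^{-1/d}B\Z^d$ is a random
lattice. Suppose it contains a simplex as in the statement. Since $A$ is
closed under shrinking, $BZ\in A$ for some integer matrix $Z$, and
\[
1\le|\det Z|\le2|\det(BZ)|\le n_0:=2(d+1)V/\kappa_d.
\]

The integer matrices with $|\det Z|=n$ fall into classes $\gldz H$, one for
each sublattice of index $n$ in $\Z^d$. The number $a_d(n)$ of these is at
most $n^d$. This follows by induction from the recursion
$a_d(n)=\sum_{m\mid n}m^{d-1}a_{d-1}(n/m)$ for Hermite normal forms. For each
class,
\[
\sum_{U\in\gldz}\int_{\mathcal F}1_A(BUH)\,dB
\le\int_{\R^{d\times d}}1_A(BH)\,dB=n^{-d}\vol(A).
\]
So the probability is at most $2d\,n_0\vol(A)$, which gives the claim.
\end{proof}

\begin{lemma}\label{lem:shape}
There is a constant $K$ such that, for large $d$, a random shape satisfies
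\[
g\ge d^{-K}\qquad\text{and}\qquad\Delta\le e^{-d/2+K\sqrt d\log d}
\]
with probability at least $1-2d^{-6d}$.
\end{lemma}

\begin{proof}
Let $\beta_m$ denote the squared length of the projection of a uniform unit
vector to a fixed $m$-dimensional subspace. It has a beta distribution, and
for positive integers $q$,
\begin{equation}\label{eq:beta}
\E\beta_m^q=\prod_{i=0}^{q-1}\frac{m+2i}{d+2i},
\qquad
\E\beta_m^{-q}=\prod_{i=1}^{q}\frac{d-2i}{m-2i},
\end{equation}
the latter provided $2q<m$.

We begin with $\Delta$. It is at most the sum of $d+1$ terms, each
distributed as $D=|\det(u_1,\dots,u_d)|$. By Gram--Schmidt, $D^2$ is a
product of independent copies of $\beta_1,\dots,\beta_d$. Hence
\[
\E D^{2q}=\prod_{i=0}^{q-1}\frac{d!}{(d+2i)^d}\binom{d+2i}{2i}
\le\Bigl(\frac{d!}{d^d}\Bigr)^q(d+1)^{q^2}.
\]
By Markov's inequality, $D$ exceeds $(d+1)^q\sqrt{d!/d^d}$ with probability
at most $(d+1)^{-q^2}$. Taking $q=\lceil3\sqrt d\,\rceil$ gives the bound on
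$\Delta$ outside an event of probability at most $d^{-6d}$.

Next, $g=\delta_1^2\cdots\delta_d^2$, where $\delta_j$ is the distance from
$u_ju_j^t$ to the span $E$ of $u_0u_0^t,\dots,u_{j-1}u_{j-1}^t$. Fix
$u_0,\dots,u_{j-1}$ and write $u=u_j$, $\delta=\delta_j$. We estimate
$\delta$ in two ways.

First, $\delta^2=1-f^2$, where $f$ is the norm of the projection of $uu^t$ to
$E$. Let $A_1,A_2,\dots$ be an orthonormal basis of $E$. It has at most $d$
elements, and $\sum(\tr A_l)^2\le\langle I,I\rangle=d$. So
\[
\E f^2=\sum_l\E(u^tA_lu)^2=\sum_l\frac{(\tr A_l)^2+2}{d(d+2)}\le\frac3d.
\]
The function $f$ is $2$-Lipschitz in $u$. Concentration on the sphere
\cite[Theorem 5.1.4]{vershynin} shows that $\sqrt d\,(f-\E f)$ is subgaussian
with an absolute constant. Thus there are constants $c_1,C_1>0$ with
\begin{equation}\label{eq:conc}
\E e^{c_1df^2}\le C_1.
\end{equation}

Second, choose subspaces $W_1,W_2$ of dimension $\lceil d/2\rceil$ such that
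each of $u_0,\dots,u_{j-1}$ lies in one of them. Let $x$ and $y$ be the
projections of $u$ to $W_1^\perp$ and $W_2^\perp$. The matrix $xy^t$ is
orthogonal to $E$, has norm $\|x\|\|y\|$, and has inner product
$\|x\|^2\|y\|^2$ with $uu^t$. Hence $\delta\ge\|x\|\|y\|$. Put
$m=\lfloor d/2\rfloor$. For integers $1\le s\le m/16$, the Cauchy--Schwarz
inequality and \eqref{eq:beta} give
\begin{equation}\label{eq:small}
\E\delta^{-4s}\le\E\beta_m^{-4s}\le(2d/m)^{4s}\le5^{4s}.
\end{equation}

If $f^2\le\frac12$ then $\delta^{-2}\le e^{2f^2}$. By \eqref{eq:conc}, the
opposite event has probability at most $C_1e^{-c_1d/2}$. Take
$s=\lfloor c_2d\rfloor$ with a sufficiently small constant $c_2>0$. Then
\eqref{eq:conc}, \eqref{eq:small} and Cauchy--Schwarz give
\[
\E\delta^{-2s}\le\E e^{2sf^2}+25^s\bigl(C_1e^{-c_1d/2}\bigr)^{1/2}\le C_2,
\]
uniformly in $u_0,\dots,u_{j-1}$. Therefore $\E g^{-s}\le C_2^d$, and
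$\Prob(g<d^{-K})\le C_2^dd^{-Ks}\le d^{-6d}$ if $K$ is large enough.
\end{proof}

We now collect the properties of a random lattice that we need. Ordentlich,
Regev and Weiss \cite[Theorem 1.2]{orw} proved that there are constants
$b_1,\dots,b_4>0$ such that, for $b_3d^2\le M\le b_4d^3$, the covering
density of a random lattice exceeds $M$ with probability less than
$b_1e^{-b_2M/d^2}$. Take $M=d^{5/2}$, and note that no empty ball has radius
larger than the covering radius. Apply Lemma~\ref{lem:transfer} once with
$V=d^{-2}$ and $p=1$, and once with $V=d^3$ and the exceptional set of
Lemma~\ref{lem:shape}. It follows that, with probability $1-o(1)$, the
lattice is generic and \textit{every} Delone simplex satisfies
\begin{equation}\label{eq:good}
d^{-2}\le\kappa_dR^d\le d^3,\qquad g\ge d^{-K},\qquad
\Delta\le e^{-d/2+K\sqrt d\log d}.
\end{equation}
Apply Theorem~\ref{thm:mean} with $\kappa_da^d=d^{-2}$ and
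$\kappa_db^d=d^3$, so that $\log(b/a)\le1$ for large $d$. By Markov's
inequality we have in addition, with probability $1-o(1)$,
\begin{equation}\label{eq:markov}
\sum_L\frac{R(L)^dg(L)}{\Delta(L)}\le d^{d+3}.
\end{equation}

Fix a lattice satisfying \eqref{eq:good} and \eqref{eq:markov}, and put
$w_d=d!/N_d$. Stirling's formula gives
$\kappa_d=(2\pi e/d)^{d/2}d^{O(1)}$, and so
\[
e^{-d/2}/\kappa_d=w_d\,d^{O(1)},\qquad d^d\kappa_d^2=(N_d/w_d)\,d^{O(1)}.
\]
By \eqref{eq:good}, every Delone simplex has
\[
\rv(L)=R^d\Delta\le w_d\,e^{C_3\sqrt d\log d}.
\]
This is the first half of (b). With \eqref{eq:tiling} it gives
$\dt(\Lambda)\ge N_d\,e^{-C_3\sqrt d\log d}$, the lower bound in (a).

On the other hand, \eqref{eq:good} and \eqref{eq:markov} give
\begin{equation}\label{eq:harmonic}
\sum_L\frac1{\rv(L)}=\sum_L\frac{R^dg}{\Delta}\cdot\frac1{R^{2d}g}
\le d^{d+3}\cdot\kappa_d^2\,d^{K+4}\le d^{C_4}\frac{N_d}{w_d}.
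\end{equation}
By the Cauchy--Schwarz inequality and \eqref{eq:tiling},
\[
\dt(\Lambda)^2\le\sum_L\rv(L)\cdot\sum_L\frac1{\rv(L)}\le d^{C_4}N_d^2,
\]
which is the upper bound in (a). Finally, \eqref{eq:harmonic} shows that at
most $\varepsilon d^{C_4}N_d$ orbits have relative volume below
$\varepsilon w_d$. For $\varepsilon=e^{-(C_3+1)\sqrt d\log d}$ and large $d$,
this number is at most $e^{-\sqrt d}\dt(\Lambda)$. This proves (b).

\section*{Proof of Theorem 3}

We fix the lattice $\Z^d$ and describe the ellipsoid
$\{x:P^{-1}[x-z]\le1\}$ by the pair $(P,z)$, with $P$ positive definite. The
affine map $x\mapsto Ux+v$ sends it to $(UPU^t,Uz+v)$. Write $P=e^sS$ with
$\det S=1$. The invariant measure $(\det P)^{-(d+1)/2}dP$ factors as
$\mu(dS)\,ds$. Let $X$ be a measurable set meeting each $\gldz$-orbit of
matrices $S$ exactly once, and rescale the measure so that $\mu(X)=1$. If
$S\in X$ is chosen according to $\mu$, then $\Z^d$ with the form $S^{-1}$ is
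a random lattice up to isometry. On the space of ellipsoids we use the
measure
\[
\nu=\mu(dS)\,ds\,dz=\mathrm{const}\cdot(\det P)^{-(d+1)/2}\,dP\,dz.
\]
It is invariant under all volume preserving affine maps, in particular under
$G=\gldz\ltimes\Z^d$.

Let $L=\conv\{v_0,\dots,v_d\}$ be a lattice simplex. For each $S$ it has a
unique circumscribed ellipsoid of the form $(R^2S,z)$, with $R$ and $z$
depending smoothly on $S$. We enlarge this ellipsoid in the directions of the
vertices, putting
\[
\Psi(L,S,t)=\Bigl(R^2S+\sum_{i=0}^dt_i(v_i-z)(v_i-z)^t,\ z\Bigr),
\qquad t\in[0,1]^{d+1}.
\]
Here $t$ is indexed by the vertices of $L$, so $\Psi$ commutes with $G$. Let
$\Omega$ be the $G$-invariant set of triples for which $L$ is a Delone
simplex of the form $S^{-1}$ with $a\le R\le b$ and $g(L)>0$. Shapes are
always measured with respect to $S^{-1}$.

\begin{lemma}\label{lem:inj}
The map $\Psi$ is injective on $\Omega$.
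\end{lemma}

\begin{proof}
Suppose that $(L,S,t)$ and $(\tilde L,\tilde S,\tilde t)$ have the same
image. Their circumscribed ellipsoids $(P,z)$ and $(\tilde P,z)$ have the
same center. With $x_i=v_i-z$ and $\tilde x_i=\tilde v_i-z$ we have
\[
P-\tilde P=\sum\tilde t_i\,\tilde x_i\tilde x_i^t-\sum t_i\,x_ix_i^t.
\]
Since $P^{-1}[x_i]=\tilde P^{-1}[\tilde x_i]=1$, this gives
\[
\langle P-\tilde P,\ P^{-1}-\tilde P^{-1}\rangle
=\sum\tilde t_i\bigl(P^{-1}[\tilde x_i]-1\bigr)
+\sum t_i\bigl(\tilde P^{-1}[x_i]-1\bigr).
\]
The right side is nonnegative, because both ellipsoids are empty. The left
side equals $-\sum(\lambda+\lambda^{-1}-2)$, summed over the eigenvalues
$\lambda$ of $P\tilde P^{-1}$, which are positive. So all these eigenvalues
are $1$, and $P=\tilde P$. Hence $S=\tilde S$ and $L=\tilde L$. The matrices
$x_ix_i^t$ are linearly independent as $g(L)>0$, and so $t=\tilde t$.
\end{proof}

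\begin{lemma}\label{lem:jac}
For fixed $L$, the Jacobian of $(S,t)\mapsto\Psi(L,S,t)$ with respect to the
measures $\mu(dS)\,dt$ and $\nu$ is
\[
\frac{R^dg}{2^d\Delta}\,
\det\Bigl(I+\sum_{i=0}^dt_iu_iu_i^t\Bigr)^{-(d+1)/2}.
\]
\end{lemma}

\begin{proof}
After a volume preserving affine change of coordinates, we may assume that at
the point considered $S=I$, $z=0$ and $v_i=Ru_i$. Keep this value of $R$
fixed and write a general ellipsoid as $(R^2(I+H),Ry)$. In the coordinates
$(H,y)$, the density of $\nu$ is proportional to $\det(I+H)^{-(d+1)/2}$.

Let $\iota$ be the differential of the map sending $S$ to the circumscribed
ellipsoid $(P(S),z(S))$ of $L$. It is injective. Differentiating the
equations $(I+H)^{-1}[u_i-y]=1$ shows that its image lies in the kernel of
\[
\phi(H,y)=\bigl(H[u_i]+2\langle u_i,y\rangle\bigr)_{i=0}^d\in\R^{d+1}.
\]
As the $u_i$ are affinely independent, $\phi$ is onto. Counting dimensions,
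the image of $\iota$ equals the kernel of $\phi$.

We compare $\Psi$ with the map $\Phi(S,s,y)=(e^sP(S),\,z(S)+Ry)$. By the
definition of $\nu$, the Jacobian of $\Phi$ with respect to
$\mu(dS)\,ds\,dy$ and $\nu$ is $R^d$. The differentials of $\Phi$ at
$(I,0,0)$ and of $\Psi$ at $(I,t)$ are
\begin{align*}
(\dot S,\dot s,\dot y)&\longmapsto\iota(\dot S)+(\dot sI,\ \dot y),\\
(\dot S,\dot t)&\longmapsto
\Sigma\Bigl(\iota(\dot S)+\bigl(\textstyle\sum\dot t_ju_ju_j^t,\ 0\bigr)\Bigr),
\end{align*}
where $\Sigma(H,y)=\bigl(H-\sum t_i(u_iy^t+yu_i^t),\,y\bigr)$. The shear
$\Sigma$ has determinant one and can be dropped. The two differentials then
agree in the variable $\dot S$, so the ratio of their determinants can be
computed on the remaining variables, after applying $\phi$. The first gives
the matrix with rows $(1,2u_i^t)$, of determinant $\pm2^d\Delta$. The second
gives the matrix $(\langle u_i,u_j\rangle^2)$, of determinant $g$. It remains
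to multiply by the ratio of the densities of $\nu$ at $H=\sum t_iu_iu_i^t$
and at $H=0$.
\end{proof}

The determinant in Lemma~\ref{lem:jac} equals that of the positive definite
matrix $I+\bigl(\sqrt{t_it_j}\,\langle u_i,u_j\rangle\bigr)_{i,j}$. By
Hadamard's inequality,
\begin{equation}\label{eq:hadamard}
1\le\det\Bigl(I+\sum t_iu_iu_i^t\Bigr)\le\prod(1+t_i)
\le e^{t_0+\dots+t_d}.
\end{equation}
Its $-(d+1)/2$-th power therefore has integral over $[0,1]^{d+1}$ at least
\[
\Bigl(\frac2{d+1}\Bigr)^{d+1}\bigl(1-e^{-(d+1)/2}\bigr)^{d+1}
\ge\frac14\Bigl(\frac2{d+1}\Bigr)^{d+1}.
\]
Here we used $(1-e^{-n/2})^n\ge1-ne^{-n/2}\ge1-2/e$.

Let $\Omega_0\subset\Omega$ consist of the triples for which $S\in X$, the
stabilizer of $S$ in $\gldz$ is $\{\pm I\}$, and $z\in[0,1)^d$. The second
condition excludes only a null set of matrices $S$. The third selects one
simplex from each translational orbit. Lemmas~\ref{lem:inj} and~\ref{lem:jac}
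and the change of variables formula give
\begin{equation}\label{eq:below}
\nu(\Psi(\Omega_0))\ge\frac1{2(d+1)^{d+1}}\,
\E\sum_{L:\ a\le R(L)\le b}\frac{R(L)^dg(L)}{\Delta(L)}.
\end{equation}

We now bound the left side from above. By \eqref{eq:hadamard}, every
ellipsoid $(P,z)\in\Psi(\Omega_0)$ has $\frac1d\log\det P$ in the interval
$J=[2\log a,\ 2\log b+2]$. So $\Psi(\Omega_0)$ is covered by the images under
$G$ of
\[
Y=\{(e^sS,z):S\in X,\ s\in J,\ z\in[0,1)^d\},
\]
and $\nu(Y)=2(1+\log(b/a))$. If an element of $G$ maps a given triple of
$\Omega_0$ into $\Omega_0$, then its linear part is $\pm I$, and this sign
determines its translation part. Since $\Psi$ is injective on $\Omega$ and
commutes with $G$, it follows that any ellipsoid is mapped into
$\Psi(\Omega_0)$ by at most two elements of $G$. Hence
\[
\nu(\Psi(\Omega_0))\le\sum_{\gamma\in G}\nu\bigl(\Psi(\Omega_0)\cap\gamma Y\bigr)
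=\sum_{\gamma\in G}\nu\bigl(\gamma^{-1}\Psi(\Omega_0)\cap Y\bigr)\le2\nu(Y).
\]
Together with \eqref{eq:below}, this proves Theorem~\ref{thm:mean}.

\section*{Remarks on related problems}

\begin{enumerate}
\item We have not determined the exponential factor in $\dt(d)$. By
\eqref{eq:lower} and Theorem~\ref{thm:min}, all limit points of
$\dt(d)^{1/d}/\sqrt d$ lie between $1/(e\sigma)$ and $\sqrt{2\pi}$. A recent
preprint of Letwin, Reis and Rothvoss \cite{lrr} gives the explicit value
$\sigma=\sqrt{2e/\pi}$. It is open whether the sequence converges, and
whether some lattices have exponentially fewer simplices than random ones.

\item The Hadamard simplices of \cite{ssv}, in dimensions $d=2^n-1$, have
relative volume $(d/16)^{d/2}d^{O(1)}$. Since $16<2\pi e^2$,
Theorem~\ref{thm:random}(b) shows that they are exponentially larger than
every Delone simplex of a typical lattice. The super-exponential factor
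$d^{d/2}$, however, is the same for both.

\item For a Poisson process of intensity one, the Blaschke--Petkantschin
formula shows that the sum of $R^d/\Delta$ over the Delone simplices has mean
$d^d/(d+1)$ per unit volume. Up to a polynomial factor, this is the bound in
Theorem~\ref{thm:mean}. It is natural to ask whether the lower bound in
Theorem~\ref{thm:random}(a) also holds with a polynomial error, and whether
$\dt(\Lambda)$ is even asymptotic to its Poisson counterpart.
\end{enumerate}

\begin{thebibliography}{ORW22}

\bibitem[Erd92]{erdahl}
R.~Erdahl, \emph{A cone of inhomogeneous second-order polynomials}, Discrete
Comput. Geom. \textbf{8} (1992), 387--416.

\bibitem[Hai91]{haiman}
M.~Haiman, \emph{A simple and relatively efficient triangulation of the
$n$-cube}, Discrete Comput. Geom. \textbf{6} (1991), 287--289.

\bibitem[Kim16]{kim}
S.~Kim, \emph{On the distribution of lengths of short vectors in a random
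lattice}, Math. Z. \textbf{282} (2016), 1117--1126.

\bibitem[Kla25]{klartag}
B.~Klartag, \emph{Lattice packing of spheres in high dimensions using a
stochastically evolving ellipsoid}, arXiv:2504.05042.

\bibitem[KL25]{kl}
B.~Klartag and J.~Lehec, \emph{Affirmative resolution of Bourgain's slicing
problem using Guan's bound}, Geom. Funct. Anal. \textbf{35} (2025),
1147--1168.

\bibitem[LRR26]{lrr}
B.~Letwin, V.~Reis and T.~Rothvoss, \emph{Strongly log-concave measures and
lattices}, arXiv:2610.29238.

\bibitem[Naz03]{nazarov}
F.~Nazarov, \emph{On the maximal perimeter of a convex set in $\R^n$ with
respect to a Gaussian measure}, Geometric Aspects of Functional Analysis,
Lecture Notes in Math. 1807, Springer, 2003, 169--187.

\bibitem[NS26]{ns}
M.~Novaga and L.~Song, \emph{Asymptotic isoperimetry for parallelohedra},
arXiv:2611.34898.

\bibitem[ORW22]{orw}
O.~Ordentlich, O.~Regev and B.~Weiss, \emph{New bounds on the density of
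lattice coverings}, J. Amer. Math. Soc. \textbf{35} (2022), 295--308.

\bibitem[RS24]{rs}
O.~Regev and N.~Stephens-Davidowitz, \emph{A reverse Minkowski theorem},
Ann. of Math. (2) \textbf{199} (2024), 1--49.

\bibitem[SSV07]{ssv}
F.~Santos, A.~Sch\"urmann and F.~Vallentin, \emph{Lattice Delone simplices
with super-exponential volume}, European J. Combin. \textbf{28} (2007),
801--806.

\bibitem[SW08]{sw}
R.~Schneider and W.~Weil, \emph{Stochastic and integral geometry}, Springer,
Berlin, 2008.

\bibitem[Sie45]{siegel}
C.L. Siegel, \emph{A mean value theorem in geometry of numbers}, Ann. of
Math. (2) \textbf{46} (1945), 340--347.

\bibitem[S\"od11]{sodergren}
A.~S\"odergren, \emph{On the Poisson distribution of lengths of lattice
vectors in a random lattice}, Math. Z. \textbf{269} (2011), 945--954.

\bibitem[Ver18]{vershynin}
R.~Vershynin, \emph{High-dimensional probability}, Cambridge University
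Press, 2018.

\bibitem[Vor08]{voronoi}
G.F. Voronoi, \emph{Nouvelles applications des param\`etres continus \`a la
th\'eorie des formes quadratiques. Deuxi\`eme m\'emoire}, J. Reine Angew.
Math. \textbf{134} (1908), 198--287, and \textbf{136} (1909), 67--181.

\end{thebibliography}
\end{document}
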